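\documentclass[11pt, reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newcommand{\ff}{{\mathcal F}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\he}{{\hat e}}
\DeclareMathOperator{\E}{\mathrm E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\NS}{NS}

\newtheorem{thm}{Theorem}
\newtheorem{prb}{Problem}
\newtheorem*{conj}{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cla}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\title{Sparsest subgraphs of Kneser graphs for $n$ close to $2k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Ahlswede's problem of minimizing the number of edges in an $m$-vertex induced subgraph of the Kneser graph $KG(n,k)$. For $n=(2+o(1))k$ we determine the minimum asymptotically, on the scale of the whole non-trivial range of $m$. The answer is given by a one-dimensional variational problem for the Takagi function. For an infinite sequence of sizes we solve the problem exactly, with $n$ in a linear range $2k<n\le (2+\eps)k$. The extremal families are not those predicted by Bollob\'as and Leader. For $m=\frac12\binom nk$ the true minimum is asymptotically $3/4$ of the predicted one, and their conjecture fails by a constant factor whenever $n/k$ tends to a limit in $[2,3)$.
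\end{abstract}
\maketitle

\section{Introduction}

Throughout, $n>2k$ are positive integers, $[n]=\{1,\ldots,n\}$, and $\binom{[n]}k$ is the collection of $k$-element subsets of $[n]$. These sets are the vertices of the Kneser graph $KG(n,k)$, in which adjacency means disjointness. By the Erd\H os--Ko--Rado theorem \cite{EKR}, no independent set is larger than the star $\mathcal S_x=\{A\in\binom{[n]}k: x\in A\}$, which has $\binom{n-1}{k-1}$ members.

\begin{defn}
For $\ff\subset\binom{[n]}k$, we write $e(\ff)$ for the number of disjoint pairs in $\ff$, and $d(\ff)$ for the largest number of members of $\ff$ disjoint from a single member. We put $\ff^c=\binom{[n]}k\setminus\ff$.
\end{defn}

Both quantities are positive as soon as $\ff$ is larger than a star, and $d(\ff)\ge 2e(\ff)/|\ff|$. Frankl and Kupavskii \cite{FK}, and later Chau, Ellis, Friedgut and Lifshitz \cite{CEFL}, estimated the smallest value of $d(\ff)$ when $n/k$ is large. The question about $e(\ff)$ is older. Frankl \cite{Fr} and Ahlswede \cite{Ah} answered it for non-uniform families, and Ahlswede asked for the uniform version.

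\begin{prb}\label{prb}
Determine $e(m,n,k):=\min\big\{e(\ff):\ff\subset\binom{[n]}k,\ |\ff|=m\big\}$.
\end{prb}

The case $k=2$ is due to Ahlswede and Katona \cite{AK}. For general $k$ we have the following results of Das, Gan and Sudakov and of Balogh, Das, Liu, Sharifzadeh and Tran.

\begin{thm}[\cite{DGS}, \cite{Bal}]\label{thmknown}
The first $m$ sets in the lexicographic order attain $e(m,n,k)$ if $m\le\binom nk-\binom{n-\ell}k$ and either $n>108k^2\ell(k+\ell)$ or $n\ge Ck^2\ell^3$. They also do so for every $n>2k$ if $m\le \binom{n-1}{k-1}+\frac{n-2k}n\binom{n-k-1}{k-1}$.
\end{thm}

\begin{defn}
Put $\A(s,\ell)=\{A\in\binom{[n]}k:|A\cap[s]|\ge\ell\}$. A family $\B$ is a \emph{ball} if $\A(s,\ell)\subset\B\subset\A(s+1,\ell)$ for some $0\le s<n$ and $1\le\ell\le k$.
\end{defn}

Initial segments of the lexicographic and the colexicographic orders are balls.

\begin{conj}[Bollob\'as and Leader \cite{BL}]
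For all $m,n,k$, some ball attains $e(m,n,k)$.
\end{conj}

A first exception was found in \cite{Bal}. For $n=3k-1$ and one value of $m$, the authors improved on the lexicographic family by exchanging a single set. They report computations showing that their family beats all balls for small values of $k$. This left open the possibility that the conjecture is asymptotically correct.

In this paper we treat Problem~\ref{prb} at the opposite end from Theorem~\ref{thmknown}, where $n/k$ is close to $2$. This includes the odd graphs $KG(2k+1,k)$. Only the range $\binom{n-1}{k-1}\le m\le\binom{n-1}k$ is of interest, since outside it either $\ff$ or $\ff^c$ may be taken intersecting. We measure sizes and edges against the two ends of this range:
$$
m=\binom{n-1}{k-1}+\frac\sigma2\left(\binom{n-1}k-\binom{n-1}{k-1}\right),\qquad
e_0:=e\left(\binom{[n-1]}k\right),\qquad \he(\ff):=\frac{e(\ff)}{e_0}.
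$$
Thus $0\le\sigma\le2$, and $\sigma=1$ corresponds to $m=\frac12\binom nk$. As $n/k\to 2$, the eigenvalue bound gives $e(m,n,k)/e_0\ge \sigma/2-o(1)$. The better of the lexicographic and colexicographic families gives $\min\{\sigma,1\}+o(1)$.

\medskip
{\bf Example. } Let $J\subset[2,n]$ have $j$ elements. The \emph{wheel} $\W_j$ is
$$
\W_j:=\Big\{A\in\binom{[n]}k: 1\in A,\ J\not\subset A\Big\}\cup\Big\{A\in\binom{[n]}k: 1\notin A,\ A\cap J=\emptyset\Big\}.
$$
The family from \cite{Bal} is $\W_{k-1}$. We use wheels with $j$ fixed. As $n/k\to2$, such a wheel has $\sigma\to(j+1)2^{1-j}$ and $\he(\W_j)\to j2^{1-j}$.

Our first result is exact.

\begin{thm}\label{thmexact}
For every $j\ge3$ there is $\eps_j>0$ such that the following holds. If $2k<n\le(2+\eps_j)k$, then every $\ff\subset\binom{[n]}k$ with $|\ff|=|\W_j|$ satisfies $e(\ff)\ge e(\W_j)$.
\end{thm}

For general $m$ the answer involves the Takagi function $T(x)=\sum_{i\ge0}2^{-i}\|2^ix\|$, where $\|\cdot\|$ is the distance to the nearest integer. This function is continuous, $T(1-x)=T(x)$, and $T(2^{-j})=j2^{-j}$.

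\begin{defn}
A random variable $\zeta$ with values in $[0,1]$ is \emph{symmetric} if $1-\zeta$ has the same law. For such $\zeta$ put
$$X(\zeta)=2\E T(\zeta),\qquad Y(\zeta)=2\int_0^1T\big(\Pr[\zeta>\theta]\big)\,d\theta,$$
and let $\varphi(\sigma)=\inf_\zeta\max\{X(\zeta),\,Y(\zeta)+\sigma-1\}$.
\end{defn}

\begin{thm}\label{thmasym}
As $n/k\to2$, uniformly for $\binom{n-1}{k-1}\le m\le\binom{n-1}k$, we have
$$e(m,n,k)=(\varphi(\sigma)+o(1))\,e_0.$$
\end{thm}

Together, the two theorems give $\varphi((j+1)2^{1-j})=j2^{1-j}$ for $j\ge3$. In particular, $\varphi(1)=3/4$. The next theorem shows that balls lose a constant factor at every interior point of the range.

\begin{thm}\label{thmballs}
As $n/k\to2$, every ball $\B$ with $\binom{n-1}{k-1}\le|\B|\le\binom{n-1}k$ has $\he(\B)\ge\min\{\sigma,1\}-o(1)$. On the other hand, $\varphi(\sigma)<\min\{\sigma,1\}$ for all $0<\sigma<2$.
\end{thm}

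The failure of the conjecture persists up to $n=3k$.

\begin{thm}\label{thmthree}
Fix $\frac13<p<\frac12$. For every sufficiently large $j$ there is $c>0$ such that, if $k/n\to p$ and $n$ is large, every ball $\B$ with $|\B|=|\W_j|$ has $e(\B)\ge(1+c)e(\W_j)$.
\end{thm}

{\bf Tightness. } The conjecture is true for $n=3k$, as we show in Section~\ref{secopt}.

\medskip
{\bf Remark. } We have no closed formula for $\varphi$ at a general point. The error term in Theorem~\ref{thmasym} is additive, so the theorem is not informative when $\sigma\to0$. We also do not solve the maximum degree problem of \cite{FK}, and wheels are poor candidates for it. Indeed, $d(\W_j)$ is about $j\binom{n-k-1}k$, while subfamilies of $\binom{[n-1]}k$ have maximum degree at most $\binom{n-k-1}k$.

\medskip
The proofs approximate a sparse family by one that depends on few elements. This idea comes from the work of Dinur and Friedgut \cite{DF} and of Friedgut and Regev \cite{FR}, where $k/n$ stays away from $1/2$. Here the edge density itself tends to zero. We show that its first-order term is governed by two directed edge boundaries of one self-dual Boolean function.

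\section{Simple bounds}\label{secsimple}

Put $N=\binom nk$, $r=n-2k$, $\eps=r/n$ and $\rho=k/(n-k)$. Note that $\rho\le1-\eps$, and that $\eps\to0$ forces $n\to\infty$. Let $(A,B)$ be a uniformly random ordered pair of disjoint $k$-sets. Since $\Pr[n\notin A\cup B]=\eps$, we have
\begin{equation}\label{eqprob}
\Pr[A,B\in\ff]=\eps\,\he(\ff).
\end{equation}
Moreover, $\Pr[A,B\in\ff]-\Pr[A,B\notin\ff]=2|\ff|/N-1$, that is,
\begin{equation}\label{eqcompl}
\he(\ff)-\he(\ff^c)=\sigma-1.
\end{equation}

Inner products and norms are taken with respect to the uniform probability measure. Let $Kf(A)$ be the average of $f$ over the neighbours of $A$. The operator $K$ has orthogonal eigenspaces $V_0,\ldots,V_k$, where $V_0+\dots+V_i$ consists of the polynomials of degree at most $i$. The eigenvalue on $V_i$ is $\lambda_i=(-1)^i\prod_{l<i}\frac{k-l}{n-k-l}$ (see \cite{Lov}). Thus $\lambda_1=-\rho$ and $|\lambda_i|\le\rho^i$.

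Let $\alpha=|\ff|/N$, and let $w$ be the squared distance from $1_\ff$ to $V_0+V_1$. Then
\begin{equation}\label{eqhoff}
\Pr[A,B\in\ff]\ge\alpha^2-\rho\big(\alpha(1-\alpha)-w\big)-\rho^2w=\frac{\alpha(\alpha-k/n)}{1-k/n}+(\rho-\rho^2)w.
\end{equation}
This is the eigenvalue bound mentioned above.

A family is \emph{shifted} if it is closed under replacing an element of a member by a smaller element outside that member. The following fact is standard.

\begin{lem}\label{lemshift}
For every $\ff$ there is a shifted family $\ff'$ with $|\ff'|=|\ff|$ and $e(\ff')\le e(\ff)$. If $\ff$ is a ball, then $\ff'$ may be taken to be a ball.
\end{lem}
\begin{proof}
Fix $x<x'$. For a $(k-1)$-set $C$ avoiding both, let $P_C$ be the set of $v\in\{x,x'\}$ with $C\cup\{v\}\in\ff$. The usual shift replaces each $P_C=\{x'\}$ by $\{x\}$. The number of disjoint pairs in which some member avoids $\{x,x'\}$ does not change.

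Each remaining pair comes from disjoint $C,C'$ and distinct $v\in P_C$, $v'\in P_{C'}$. For given $C,C'$, the number of these becomes zero if $|P_C|=|P_{C'}|=1$, and is unchanged otherwise. Repeated shifts end in a shifted family. Shifts preserve inclusion and fix every $\A(s,\ell)$, so they take balls to balls.
\end{proof}

Let $\Omega=\{0,1\}^{\mathbb N}$ carry the uniform measure. For a function $h$ on $\Omega$ or on a finite cube, the \emph{influence} of coordinate $i$ is $\E|h(x)-h(x^{\oplus i})|$, where $x^{\oplus i}$ is $x$ with that coordinate flipped. We denote the sum of all influences by $I(h)$, and identify sets with their indicators.

We use the edge-isoperimetric theorem of Harper \cite{Har} (see also \cite{Hart}, and \cite{Lev} for the formulation through $T$). It says that a subset $S$ of a finite cube with measure $x$ satisfies
\begin{equation}\label{eqharper}
I(S)\ge 2T(x)\ge 2x\log_2(1/x),
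\end{equation}
with equality in the first inequality for initial segments of the binary order.

\begin{lem}\label{lemiso}
{\em (i)} Every measurable $h:\Omega\to[0,1]$ satisfies $I(h)\ge2\int_0^1T(\Pr[h>\theta])\,d\theta$. In particular, \eqref{eqharper} holds in $\Omega$.

{\em (ii)} If $S\subset\Omega$ has measure $2^{-j}$ and $I(S)\le 2j2^{-j}$, then $S$ is, up to a null set, a subcube obtained by fixing $j$ coordinates.
\end{lem}
\begin{proof}
(i) We have $I(h)=\int_0^1I(\{h>\theta\})\,d\theta$. This settles the case when $h$ depends on finitely many coordinates. In general, let $h_t$ be the conditional expectation of $h$ given the first $t$ coordinates. Then $I(h_t)\le I(h)$ and $h_t\to h$ almost surely. Hence $\Pr[h_t>\theta]\to\Pr[h>\theta]$ for almost all $\theta$, and we pass to the limit.

(ii) Put $\mu=2^{-j}$. Let the two sections of $S$ in a given coordinate have measures $2\mu x$ and $2\mu(1-x)$. Applying \eqref{eqharper} to both, we get
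$$I(S)\ge2\mu\big(|2x-1|+H(x)-1+j\big),$$
where $H$ is the binary entropy. Now $H(x)>1-|2x-1|$ unless $x\in\{0,\frac12,1\}$. If $x=\frac12$, then equality also forces the coordinate to have influence zero. So every coordinate is either constant on $S$ or irrelevant to $S$. The zero-one law completes the proof.
\end{proof}

Fix $t$, and put $O=[t]\cup[n-t+1,n]$ and $M=[n]\setminus O$. We call $a=A\cap O$ the \emph{pattern} of $A$, and write $\bar a=O\setminus a$. We identify $a$ with $(y,z)\in\{0,1\}^t\times\{0,1\}^t$, where $y_i=1$ iff $i\in a$, and $z_i=1$ iff $n+1-i\in a$.

As $\eps\to0$, the pattern of $A$ becomes uniform, and the patterns of $(A,B)$ are distributed as follows.
\begin{itemize}
\item[(P0)] Each pair $(a,\bar a)$ has probability $(1+o(1))4^{-t}$.
\item[(P1)] Each pair $(a,\overline{a\cup\{v\}})$ with $v\in O\setminus a$ has probability $(2+o(1))4^{-t}\eps$.
\item[(P2)] All other pairs have total probability $O(\eps^2)$.
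\end{itemize}

\begin{defn}
A function $g(y,z)$ on a product of two cubes, with values in $[0,1]$, is \emph{admissible} if it is non-decreasing in $y$, non-increasing in $z$, and $g(\bar y,\bar z)=1-g(y,z)$. Here the bar flips all coordinates. We write $I_y(g)$ and $I_z(g)$ for the sums of the influences of the $y$- and the $z$-coordinates.
\end{defn}

\begin{lem}\label{lemjunta}
Let $g:\{0,1\}^t\times\{0,1\}^t\to\{0,1\}$ be admissible, and let $\ff_g$ consist of the sets whose pattern satisfies $g=1$. As $\eps\to0$, we have $\he(\ff_g)\to I_z(g)$ and $\he(\ff_g^c)\to I_y(g)$. Moreover, uniformly in $m$,
$$e(m,n,k)/e_0\le\max\{I_z(g),\,I_y(g)+\sigma-1\}+o(1).$$
\end{lem}
\begin{proof}
In case (P0), exactly one of $A,B$ lies in $\ff_g$. In case (P1), both do iff $g(a)>g(a\cup\{v\})$, and neither does iff $g(a)<g(a\cup\{v\})$. By \eqref{eqprob}, this gives the two limits.

If $m\le|\ff_g|$, take a subfamily of $\ff_g$. Otherwise take $\ff\supset\ff_g$ of size $m$, so that $\he(\ff^c)\le\he(\ff_g^c)$, and use \eqref{eqcompl}.
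\end{proof}

The wheel is of this form with one $y$-coordinate and $j$ $z$-coordinates. It has $I_y=1-2^{1-j}$ and $I_z=j2^{1-j}$, which gives the values stated in the Example.

\begin{cor}\label{corupper}
As $\eps\to0$, uniformly in $\sigma\in[0,2]$, we have $e(m,n,k)/e_0\le\varphi(\sigma)+o(1)$.
\end{cor}
\begin{proof}
Let $\zeta$ be symmetric, with quantile function $u$. Put $u_t(i)=\lfloor2^tu((i+\frac12)2^{-t})\rfloor$ for $0\le i<2^{t-1}$, and $u_t(2^t-1-i)=2^t-u_t(i)$. This sequence is non-decreasing. For uniformly random $i$, the variable $\zeta_t=2^{-t}u_t(i)$ tends to $\zeta$ in distribution. Hence $X(\zeta_t)\to X(\zeta)$ and $Y(\zeta_t)\to Y(\zeta)$.

Read $y$ and $z$ as binary numbers, and let $g(y,z)=1$ iff $z<u_t(y)$. Then $g$ is admissible. Each of its sections in $y$ or in $z$ is an initial segment of the binary order or the complement of one. Therefore $I_z(g)=X(\zeta_t)$ and $I_y(g)=Y(\zeta_t)$, and Lemma~\ref{lemjunta} applies. Uniformity follows because all the functions of $\sigma$ involved are $1$-Lipschitz.
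\end{proof}

\section{Proof of Theorem~\ref{thmasym}}

For a family $\ff$, let $\psi_t(a)$ be the proportion of sets with pattern $a$ that belong to $\ff$. The main step is the following lemma.

\begin{lem}\label{lemlimit}
Consider a sequence of shifted families with $\eps\to0$ and $\he(\ff)+\he(\ff^c)\le3$. After passing to a subsequence, there is an admissible measurable function $g:\Omega\times\Omega\to\{0,1\}$ such that $\psi_t(a)\to\E[g\mid a]$ for all $t$ and $a$. Moreover,
\begin{equation}\label{eqliminf}
\liminf\he(\ff)\ge I_z(g),\qquad \liminf\he(\ff^c)\ge I_y(g).
\end{equation}
\end{lem}

We first prove everything except that $g$ is $\{0,1\}$-valued. In this section, $o(1)$ refers to the sequence, with $t$ fixed.

Pass to a subsequence along which every $\psi_t$ converges, say to $g_t$. The functions $g_t$ form a bounded martingale. Let $g$ be its limit.

Let $v\le t$ and $v\notin a$. Take a random set with pattern $a$, and replace a random one of its elements in $M$ by $v$. The result is a uniformly random set with pattern $a\cup\{v\}$. Since $\ff$ is shifted, $\psi_t(a)\le\psi_t(a\cup\{v\})$. In the same way, $\psi_t$ is non-increasing in $z$.

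Let $\beta_a$ be the probability that both or neither of $A,B$ lie in $\ff$, given that their patterns are $(a,\bar a)$. By (P0) and \eqref{eqprob},
\begin{equation}\label{eqbeta}
4^{-t}\sum_a\beta_a\le(3+o(1))\eps.
\end{equation}
Given the two patterns, each of $A,B$ is uniform among the sets with its pattern. Hence $|\psi_t(a)+\psi_t(\bar a)-1|\le\beta_a\to0$. So $g_t$ and $g$ are admissible.

Similarly, given any patterns $(a,a')$, the probability that $A,B\in\ff$ is at least $(\psi_t(a)+\psi_t(a')-1)_+$. For a pair as in (P1), this tends to $(g_t(a)-g_t(a\cup\{v\}))_+$. Summing over these pairs, we get $\liminf\he(\ff)\ge I_z(g_t)$. The same argument for $\ff^c$ gives $\liminf\he(\ff^c)\ge I_y(g_t)$. By monotonicity, each coordinate of $g_t$ has the same influence on $g_t$ as on $g$. Letting $t\to\infty$, we obtain \eqref{eqliminf}.

\medskip
It remains to show that $g$ is Boolean. For a Boolean function $h$ on a finite cube, let $\NS_\delta(h)$ be the probability that its value at a random point changes when each coordinate is flipped independently with probability $\delta$. We need the Majority is Stablest theorem of Mossel, O'Donnell and Oleszkiewicz.

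\begin{thm}[\cite{MOO}]\label{thmmoo}
For $0<\delta<\frac12$ and $\eta>0$ there is $\tau>0$ with the following property. If all influences of a $\{0,1\}$-valued function $h$ are at most $\tau$, then
$$\NS_\delta(h)\ge\Pr\big[1_{Z\le s}\ne1_{Z'\le s}\big]-\eta,$$
where $Z,Z'$ are standard Gaussians with correlation $1-2\delta$, and $\Pr[Z\le s]=\E h$.
\end{thm}

Write the correlation as $\cos\theta$, so that $\theta\ge2\sqrt\delta$. The Gaussian probability above is non-decreasing in $\theta$, and equals $2\Var h$ at $\theta=\pi/2$. It is also subadditive in $\theta$, by composing rotations as in \cite{KO}. Since $\lceil\pi/(2\theta)\rceil\le2/\sqrt\delta$, the choice $\eta=\delta$ gives
\begin{equation}\label{eqmoo}
\NS_\delta(h)\ge\sqrt\delta\,\Var h-\delta\qquad\text{if all influences of $h$ are at most }\tau=\tau(\delta).
\end{equation}

The \emph{distance} between two $k$-sets $C,C'$ is $|C\setminus C'|$. Let $\nu_a(d)$ be the probability that $\ff$ contains exactly one set of a uniformly random pair of sets with pattern $a$ at distance $d$.

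\begin{cla}\label{clanu}
Let $\eps$ be small enough in terms of $t$. Then $\nu_a(r)\le2\beta_a$, and
$$\nu_a(d)\le2\max\{1,d/i\}\,\nu_a(i)\qquad\text{for }0\le d\le n/3,\ \ 1\le i\le n/5.$$
\end{cla}
\begin{proof}
Take a random $B$ with pattern $\bar a$, and two random disjoint $r$-sets $R,R'\subset M\setminus B$. The complements of $B\cup R$ and $B\cup R'$ form a uniformly random pair with pattern $a$ at distance $r$. Each of them is a uniformly random neighbour of $B$ with pattern $a$. If exactly one of them is in $\ff$, then one of them lies on the same side of $\ff$ as $B$. This gives the first inequality.

For the second, suppose first that $d\le2i$. Let $C,C'\in\binom M{k'}$ be at distance $d$, where $k'=k-|a|$, and put $l=\lfloor d/2\rfloor$. Form $C''$ from $l$ elements of $C\setminus C'$, $l$ elements of $C'\setminus C$, $k'-i-l$ elements of $C\cap C'$, and $i-l$ elements of $M\setminus(C\cup C')$. This is possible because $k'$ and $|M|-k'$ exceed $2n/5$. The set $C''$ is at distance $i$ from both $C$ and $C'$. Applying a random permutation of $M$ to the triple, we get $\nu_a(d)\le2\nu_a(i)$.

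In particular, $\nu_a(d)\le2\nu_a(\lceil d/2\rceil)$ for all $d\le n/3$. Iterating, $\nu_a(d)\le2^s\nu_a(i)$ for the least $s\ge1$ with $d\le2^si$.
\end{proof}

Next we pass to cubes. Choose a uniformly random $k$-set $A$ and, independently, a uniformly random maximal matching of $M$. Let $Q$ be the cube of all sets obtained from $A$ by swapping the two elements in some of the matched pairs that meet $A$ in exactly one element. Given $Q$, the set $A$ is uniform in $Q$. By Chebyshev's inequality, $Q$ has dimension $(\frac14+o(1))n$ with probability $1-o(1)$. Let $h$ be the restriction of $1_\ff$ to $Q$.

\begin{cla}\label{clacube}
We have $\E\psi_t(1-\psi_t)\le6\E\Var h+o(1)$ and $\E\NS_\delta(h)\le12\delta+o(1)$.
\end{cla}
\begin{proof}
All the random pairs below have laws invariant under permutations of $M$. So, given the pattern and the distance, they are uniform.

Two independent sets with pattern $a$ are at distance at most $n/3$ with probability $1-o(1)$. Hence $2\psi_t(a)(1-\psi_t(a))\le\max_{d\le n/3}\nu_a(d)+o(1)$. Two independent points of $Q$ are at a distance $i\in[n/9,n/5]$ with probability $1-o(1)$. For such $i$, Claim~\ref{clanu} bounds this maximum by $6\nu_a(i)$. The first inequality follows.

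A point of $Q$ and its $\delta$-noisy copy are at a distance $D$ with $\E[D\mid a]\le\delta n$. Also $D\le n/3$ with probability $1-o(1)$. By Claim~\ref{clanu},
$$\E[\NS_\delta(h)\mid a]\le4\beta_a(1+\delta/\eps)+o(1).$$
Now average over $a$ and use \eqref{eqbeta}.
\end{proof}

\begin{cla}\label{clainf}
Given $\tau,\delta>0$, for all large $t$ the probability that $h$ has an influence exceeding $\tau$ is at most $\delta+o(1)$.
\end{cla}
\begin{proof}
Put $i'=n+1-i$. Let $\pi_i$ be the probability that swapping $i$ and $i'$ changes the membership of $A$ in $\ff$. Write $\chi_v$ for the indicator of $v\in A$. Since $\ff$ is shifted, $\pi_i=2\E[1_\ff(\chi_i-\chi_{i'})]$, and this is non-increasing in $i$. The functions $\chi_i-\chi_{i'}$ are pairwise orthogonal and have norm at most $1$. Therefore $i\pi_i\le\pi_1+\dots+\pi_i\le2\sqrt i$.

Let $u=\lceil t^{1/4}\rceil$, and call the pairs $\{i,i'\}$ with $t-u<i\le t$ \emph{marked}. Let $\mathcal P$ be the collection of sets whose membership in $\ff$ is changed by swapping some marked pair. Then $\Pr[A\in\mathcal P]\le2u/\sqrt{t-u}$. With probability $1-2^{-u}-o(1)$, some marked pair $\{i,i'\}$ meets the pattern of $Q$ in exactly one element. Assume that this happens.

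Consider an edge $C,C'$ of $Q$ on which $h$ is not constant. Then $C'=C-x+x'$ with $i<x<x'<i'$, where $C\in\ff$ and $C'\notin\ff$.
\begin{itemize}
\item If $i\in C$, then $C'$ arises from $C-i+i'$ by decreasing elements. So $C-i+i'\notin\ff$, and $C\in\mathcal P$.
\item If $i'\in C$, then $C'-i'+i$ arises from $C$ by decreasing elements. So it lies in $\ff$, and $C'\in\mathcal P$.
\end{itemize}
Thus every influence of $h$ is at most $2\Pr[A\in\mathcal P\mid Q]$. By Markov's inequality, the probability in the claim is at most $2^{-u}+4u/(\tau\sqrt{t-u})+o(1)$.
\end{proof}

Fix $\delta$, take $\tau$ from \eqref{eqmoo}, and let $t$ be large. Claims~\ref{clacube} and~\ref{clainf} give $\sqrt\delta\,\E\Var h\le14\delta+o(1)$. Consequently,
$$\E g(1-g)\le\E g_t(1-g_t)\le84\sqrt\delta.$$
Since $\delta$ is arbitrary, $g$ is Boolean. This completes the proof of Lemma~\ref{lemlimit}.

\medskip
For an admissible Boolean $g$, put $\zeta(y)=\E_zg(y,z)$. This variable is symmetric, since $\zeta(\bar y)=1-\zeta(y)$. Apply Lemma~\ref{lemiso}(i) to the sections $g(y,\cdot)$ and to $\zeta$. We get
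\begin{equation}\label{eqXY}
I_z(g)\ge X(\zeta),\qquad I_y(g)\ge I(\zeta)\ge Y(\zeta).
\end{equation}

We can now finish the proof of Theorem~\ref{thmasym}. In view of Corollary~\ref{corupper}, only the lower bound is needed. Suppose that it fails along a sequence. We may assume that $\sigma$ converges and, by Lemma~\ref{lemshift}, that the optimal families $\ff$ are shifted. Comparing with subfamilies of $\binom{[n-1]}k$, we have $\he(\ff)\le1$. Then $\he(\ff^c)\le2$ by \eqref{eqcompl}, so Lemma~\ref{lemlimit} applies. By \eqref{eqcompl}, \eqref{eqliminf} and \eqref{eqXY},
$$\liminf\he(\ff)\ge\max\{X(\zeta),\,Y(\zeta)+\lim\sigma-1\}\ge\varphi(\lim\sigma).$$
Since $\varphi$ is continuous, this is a contradiction. \qed

\section{Proof of Theorem~\ref{thmexact}}

The proof has three steps. Lemma~\ref{lemvar} solves the variational problem at the relevant points, Lemma~\ref{lemrigid} identifies the limit function, and Lemma~\ref{lemlocal} removes the remaining error. Throughout, $j\ge3$ and $b=2^{-j}$.

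Define $L:[0,1]\to[0,\frac12]$ by $L(0)=0$, $L(1-x)=L(x)$, and
$$L(x)=(i-2)x+2^{1-i}\qquad\text{for }2^{-i}\le x\le2^{1-i},\ \ i\ge2.$$
On this interval, $L$ is the sum of the first $i$ terms of the series for $T$. So $L\le T$, with equality at the points $2^{-i}$. The function $L$ is concave. It is strictly increasing on $[0,\frac14]$ and equals $\frac12$ on $[\frac14,\frac34]$.

Put $R(q)=1-q-L(q)$. This function is convex, with $R(0)=1$ and $R(1)=0$. We have $R(q)\le1-3q$ on $[0,\frac14]$, $R(q)=\frac12-q$ on $[\frac14,\frac12]$, and $R\le0$ on $[\frac12,1]$.

\begin{lem}\label{lemvar}
Let $\xi$ be a random variable in $[0,\frac12]$ with $\E L(\xi)\le jb$. Then
$$\Phi(\xi):=\int_0^{1/2}R\big(\Pr[\xi\le\theta]\big)\,d\theta\le b.$$
Equality holds only if $\xi=b$ almost surely, or if $j=3$ and $\xi$ takes the values $0$ and $\frac12$ with probabilities $\frac14$ and $\frac34$.
\end{lem}
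\begin{proof}
If $\xi$ is a constant $x$, then $\Phi(\xi)=x\le b$.

Next, let $\xi$ take the values $x<x'$ with probabilities $q$ and $1-q$, where $0<q<1$. Then $\Phi(\xi)=x+(x'-x)R(q)$, and the assumption forces $x<b$. If $x'\le b$ or $q\ge\frac12$, then $\Phi(\xi)<b$. So assume that $x'>b$ and $q<\frac12$.

Put $\kappa=(L(x')-L(b))/(x'-b)$, which is positive. By concavity $L(x)\ge jx$, with equality only for $x=0$. The assumption therefore gives
\begin{equation}\label{eqkappa}
(1-q)\kappa(x'-b)\le qj(b-x).
\end{equation}
The inequality $\Phi(\xi)\le b$ is equivalent to $(x'-b)R(q)\le(b-x)(1-R(q))$. By \eqref{eqkappa}, it is enough to prove that
\begin{equation}\label{eqneed}
\frac j\kappa\,qR(q)\le(1-q)(1-R(q)).
\end{equation}
We shall use that $L(x')\le jb/(1-q)$.

Suppose that $q<\frac14$. Then $L(x')<\frac43jb\le2(j-1)b=L(2b)$. So $x'<2b$ and $\kappa=j-2\ge j/3$. Since $R(q)<1-q$ and $1-R(q)\ge3q$, the inequality \eqref{eqneed} is strict.

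Suppose that $\frac14\le q<\frac12$. If $j\ge4$, then $L(x')<2jb\le L(4b)$. So $x'<4b$ and $\kappa\ge j-3>j/9$. If $j=3$, then concavity gives $\kappa\ge\frac13=j/9$, with equality only for $x'=\frac12$. Now \eqref{eqneed} follows from
$$(1-q)\Big(\frac12+q\Big)-9q\Big(\frac12-q\Big)=\frac12(4q-1)^2\ge0.$$
Equality throughout requires $j=3$, $q=\frac14$, $x=0$ and $x'=\frac12$.

In general, the law $P$ of $\xi$ is a mixture of laws on at most two points, all with the same mean $\mu=\E L(\xi)$ of $L$. To obtain it, keep the points with $L(x)=\mu$, and choose pairs with $L(x)<\mu<L(x')$ with weight proportional to $(L(x')-L(x))\,dP(x)\,dP(x')$. Since $R$ is convex, $\Phi$ is convex in the law, and so $\Phi(\xi)\le b$.

If equality holds, then almost all components are extremal. For $j=3$, a proper mixture of the two extremal laws makes Jensen's inequality strict for $0<\theta<b$, because $R$ is not linear on $[0,\frac14]$.
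\end{proof}

\begin{lem}\label{lemrigid}
Let $g:\Omega\times\Omega\to\{0,1\}$ be admissible, with $I_z(g)\le2jb$ and $I_y(g)\le1-2b$. Then $g$ depends on $j+1$ coordinates, up to a null set, and $\ff_g$ is isomorphic to $\W_j$ or to $\W_j^c$.
\end{lem}
\begin{proof}
Let $\zeta(y)=\E_zg(y,z)$, $\xi=\min\{\zeta,1-\zeta\}$ and $q(\theta)=\Pr[\xi\le\theta]$. By \eqref{eqXY}, $\E L(\xi)\le jb$. The symmetry of $\zeta$ and the identity $T(q/2)=(q+T(q))/2$ give
$$1-2b\ge Y(\zeta)=4\int_0^{1/2}T\big(q(\theta)/2\big)\,d\theta\ge2\int_0^{1/2}\big(q(\theta)+L(q(\theta))\big)\,d\theta=1-2\Phi(\xi).$$
So we are in one of the two equality cases of Lemma~\ref{lemvar}.

Suppose that $\xi=b$. The set $S=\{\zeta=1-b\}$ has measure $\frac12$, and $(1-2b)I(S)=I(\zeta)\le1-2b$. By Lemma~\ref{lemiso}(ii), $S=\{y_i=1\}$ for some $i$. This coordinate uses up all of $I_y(g)$, so $g$ does not depend on the other $y$-coordinates. The section of $g$ at $y_i=0$ has measure $b$ and total influence $I_z(g)\le2jb$. Hence it is a subcube, obtained by setting $j$ of the $z$-coordinates to $0$. The other section is determined by admissibility, and we obtain $\W_j$.

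In the other case $j=3$, and $\zeta$ takes the values $0,\frac12,1$ with probabilities $\frac18,\frac34,\frac18$. By symmetry, $I(\{\zeta=1\})=I(\zeta)\le\frac34$. So $\{\zeta=1\}$ is obtained by setting three $y$-coordinates to $1$, and $\{\zeta=0\}$ by setting them to $0$. These three coordinates use up all of $I_y(g)$.

The six other assignments to them give sections of measure $\frac12$. Comparable assignments give nested sections, so all six coincide with one set $S$. Since $\frac34I(S)=I_z(g)\le\frac34$, we have $S=\{z_i=0\}$ for some $i$. Then $1-g$ defines a wheel with centre $z_i$.
\end{proof}

The last step uses a standard consequence of the log-Sobolev inequality of Lee and Yau \cite{LY} (see also \cite{Fil1}). For each $d$ there is $C_d$ such that, for $n/3\le k\le n/2$,
\begin{equation}\label{eqhyper}
\|u\|_4\le C_d\|u\|_2\qquad\text{for all }u\in V_0+\dots+V_d.
\end{equation}

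\begin{lem}\label{lemlocal}
For every $t$ there is $\eta>0$ such that the following holds when $\eps\le\eta$. Let membership in $\W$ be given by a Boolean function of $t$ elements that takes opposite values on complementary inputs. If $|\ff\triangle\W|\le\eta N$, then
$$e(\ff)+e(\ff^c)\ge e(\W)+e(\W^c).$$
\end{lem}
\begin{proof}
Let $f$ and $w$ be the $\pm1$-valued indicators of $\ff$ and $\W$. Put $v=f-w$ and $\gamma=|\ff\triangle\W|/N$, so that $\|v\|_2^2=4\gamma$. Since $\eps(\he(\ff)+\he(\ff^c))=\frac12(1+\langle f,Kf\rangle)$, we must show that
$$\langle f,Kf\rangle-\langle w,Kw\rangle=2\langle v,Kw\rangle+\langle v,Kv\rangle\ge0.$$

Given $A$, the set $A\cup B$ misses one of the $t$ elements with probability at most $tr/(n-k)\le2t\eps$. Otherwise $w(B)=-w(A)$. Hence $|Kw+w|\le4t\eps$ everywhere. As $v=-2w$ on its support, we obtain
$$2\langle v,Kw\rangle\ge(1-4t\eps)\|v\|_2^2.$$

Let $d=16t$, and let $u$ be the projection of $v$ to $V_0+\dots+V_d$. By H\"older's inequality and \eqref{eqhyper},
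$$\|u\|_2^2=\langle v,u\rangle\le\|v\|_{4/3}\|u\|_4\le C_d\gamma^{1/4}\|v\|_2\|u\|_2.$$
For small $\eta$, this gives $\|u\|_2^2\le\frac12\|v\|_2^2$. Also $\rho^d\le(1-\eps)^d\le1-d\eps/2$ when $d\eps\le1$. Therefore
$$\langle v,Kv\rangle\ge-\frac{1+\rho^d}2\|v\|_2^2\ge-(1-4t\eps)\|v\|_2^2.$$
Adding the two estimates completes the proof.
\end{proof}

Suppose now that Theorem~\ref{thmexact} fails for some $j$. Then there is a sequence of shifted families with $\eps\to0$, $|\ff|=|\W_j|$ and $e(\ff)<e(\W_j)$. By \eqref{eqcompl}, we also have $e(\ff^c)<e(\W_j^c)$. Recall that $\he(\W_j)\to2jb$ and $\he(\W_j^c)\to1-2b$.

Lemma~\ref{lemlimit} thus gives a function $g$ that satisfies the assumptions of Lemma~\ref{lemrigid}. Since $g$ depends on finitely many coordinates and $\psi_t\to g$ for large $t$, we have $|\ff\triangle\ff_g|=o(N)$. By Lemma~\ref{lemlocal},
$$e(\ff)+e(\ff^c)\ge e(\ff_g)+e(\ff_g^c)=e(\W_j)+e(\W_j^c)$$
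far enough along the sequence. This is a contradiction. \qed

\section{Proof of Theorems~\ref{thmballs} and~\ref{thmthree}}

We use the following property of a ball $\B$ with parameters $s,\ell$:
\begin{equation}\label{eqball}
\text{if }s+1\notin A,\text{ then }A\in\B\iff|A\cap[s]|\ge\ell.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thmballs}]
Suppose that the first statement fails along a sequence of balls. We may assume that they are shifted, that $\sigma$ converges, and that $\he(\B)\le1$. Let $g$ be given by Lemma~\ref{lemlimit}. Passing to a further subsequence, we are in one of three cases.

1. The value of $s$ is constant. By \eqref{eqball}, $g$ does not depend on $z$ when $y_{s+1}=0$. By admissibility, the same holds when $y_{s+1}=1$. So $g$ is a Boolean function of $y$ with mean $\frac12$, and $I_y(g)\ge1$. By \eqref{eqcompl} and \eqref{eqliminf}, $\he(\B)\ge\sigma-o(1)$.

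2. The value of $n-s$ is constant. Since $|A\cap[s]|=k-|A\cap[s+1,n]|$, the same argument shows that $g$ depends only on $z$. So $I_z(g)\ge1$ and $\he(\B)\ge1-o(1)$.

3. Both $s$ and $n-s$ tend to infinity. Fix $t$. Given the pattern of $A$, the variable $|A\cap[s]|$ is a translate of a hypergeometric variable whose variance tends to infinity. So it takes each value with probability $o(1)$. For any two patterns, these variables can be coupled to differ by at most $3t$. Hence $\psi_t(a)-\psi_t(a')\to0$ for all $a,a'$, and $g$ is constant. This is impossible for an admissible Boolean function.

Each case gives a contradiction, which proves the first statement.

For the second, let $0<\sigma\le1$. By continuity, there is $x\in(0,\frac18]$ with $2T(x)+2x=\sigma$. Let $\zeta$ be uniform on $\{x,1-x\}$. Then $X(\zeta)=\sigma-2x$ and $Y(\zeta)=1-2x$, so $\varphi(\sigma)\le\sigma-2x$. For $1<\sigma<2$, Theorem~\ref{thmasym} and \eqref{eqcompl} give $\varphi(\sigma)=\varphi(2-\sigma)+\sigma-1<1$.
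\end{proof}

For Theorem~\ref{thmthree} we need the Friedgut--Kalai--Naor theorem for the slice, due to Filmus \cite{Fil2}, in the following form. Suppose that $k/n\in[\frac13,\frac12]$ and that $1_\ff$ is at squared distance $w$ from $V_0+V_1$. Then $\ff$ or $\ff^c$ differs in $O(wN)$ sets from a star or from the empty family.

\begin{proof}[Proof of Theorem~\ref{thmthree}]
For fixed $j$ and $k/n\to p$, the density $\alpha$ of $\W_j$ tends to $p-p^{j+1}+(1-p)^{j+1}$, and
$$\Pr[A,B\in\W_j]\to 2p(1-p)^j-2p^{j+1}+(1-2p)^{j+1}.$$
Here the first two terms count the pairs in which one set contains $1$, and the last term counts the remaining pairs.

Now let $\ff\supset\mathcal S_1$ have the same size. For each member outside $\mathcal S_1$, a $\rho$-fraction of its neighbours lie in $\mathcal S_1$. Hence
$$\Pr[A,B\in\ff]\ge2\rho\Big(\alpha-\frac kn\Big)\to2p(1-p)^j-\frac{2p^{j+2}}{1-p}.$$
The second limit exceeds the first by
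$$(1-2p)\Big(\frac{2p^{j+1}}{1-p}-(1-2p)^j\Big).$$
This is positive for large $j$, because $p>1-2p$.

It is thus enough to show that, for large $j$ and then large $n$, every shifted ball $\B$ with $|\B|=|\W_j|$ and $e(\B)\le2e(\W_j)$ contains $\mathcal S_1$. By \eqref{eqhoff}, the squared distance from $1_\B$ to $V_0+V_1$ is $O_p((1-p)^j)$. The density of $\B$ is close to $p$, so Filmus's theorem shows that $\B$ differs from a star in $O_p((1-p)^jN)$ sets. Since $\B$ is shifted, we may take this star to be $\mathcal S_1$.

Suppose that $s\ge2$. By \eqref{eqball}, whenever $1\in A$ and $2,s+1\notin A$, the sets $A$ and $A-1+2$ are both in $\B$ or both outside it. Exactly one of them is in $\mathcal S_1$. Hence $|\B\triangle\mathcal S_1|\ge(p(1-p)^2-o(1))N$, which is impossible for large $j$.

So $s\le1$. If $s=0$ or $\ell\ge2$, then $\B\subset\mathcal S_1$, contrary to $|\B|>|\mathcal S_1|$. Therefore $s=\ell=1$ and $\B\supset\mathcal S_1$.
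\end{proof}

\section{Optimality of Theorem~\ref{thmthree}}\label{secopt}

The following averaging argument shows that the range of Theorem~\ref{thmthree} cannot be extended to include $p=\frac13$.

\begin{prop}
If $n=3k$, then for every $m$ some ball attains $e(m,n,k)$.
\end{prop}
\begin{proof}
The complement of a ball is isomorphic to a ball. By \eqref{eqcompl}, we may therefore assume that $m\le N/2$. We may also assume that $m\ge|\mathcal S_1|$. Since $|\mathcal S_1\cup\mathcal S_2|>\frac59N$, there is a ball $\B$ of size $m$ with $\mathcal S_1\subset\B\subset\mathcal S_1\cup\mathcal S_2$.

Take a random partition of $[n]$ into three $k$-sets, and let $i$ of them belong to a given family $\ff$ of size $m$. Then
$$3\Pr[A,B\in\ff]=\E\binom i2\ge\E(i-1)=\frac{3m}N-1.$$
For $\ff=\B$ we always have $i\in\{1,2\}$, and so equality holds.
\end{proof}

\end{document}
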